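\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kh}{\widehat{k}}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\Sbh}{\widehat{S}_{\textnormal{BH}}}
\newcommand{\nulls}{\mathcal{H}_0}

\title{A short proof of false discovery rate control\\ with independent compound p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compound p-values need only be superuniform on average over the true nulls. Barber and Samworth proved that the Benjamini--Hochberg procedure at level $\alpha$, run on independent compound p-values, has false discovery rate at most $1.93\alpha$. Their proof combines a correlation inequality, a comparison theorem of Hoeffding, and a numerical evaluation of the limit of a nonlinear recursion. We give a short proof that uses none of these. Independence of the nulls enters through a single leave-one-out calculation, and the rest is an induction with an explicit bound. The resulting constant is $1+\frac{5}{2e}<1.92$. The same argument covers approximate compound p-values.
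\end{abstract}

\section{Introduction}\label{sec:intro}

The Benjamini--Hochberg (BH) procedure \citep{benjamini1995} is the standard way to control the false discovery rate (FDR) when testing $m$ hypotheses at once. Write $[m]=\{1,\dots,m\}$, and let $\nulls\subseteq[m]$ index the true nulls. The classical theory takes as input $p_1,\dots,p_m\in[0,1]$ with $\PP{p_j\le t}\le t$ for each $j\in\nulls$. Methods that pool information across tests often deliver only the weaker property
\begin{equation}\label{eqn:compound}
\sum_{j\in\nulls}\PP{p_j\le t}\le mt\quad\text{for all }t\in[0,1].
\end{equation}
When~\eqref{eqn:compound} holds, $p_1,\dots,p_m$ are called \emph{compound p-values} \citep{armstrong2022,ignatiadis2024,ignatiadis2025}.

\citet{barber2026} showed that, under independence, this relaxation inflates the FDR of the BH procedure by at most a constant factor. Our aim is to give a simple proof of their theorem.

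\subsection{Background: the BH procedure and its FDR}

At level $\alpha\in[0,1]$, the BH procedure rejects the set $\Sbh=\{j:p_j\le\alpha\kh/m\}$, where
\begin{equation}\label{eqn:kh}
\kh=\max\Big\{k\in\{0,\dots,m\}:\#\{j\in[m]:p_j\le\alpha k/m\}\ge k\Big\}.
\end{equation}
Maximality of $\kh$ gives $|\Sbh|=\kh$. The false discovery rate is
\[
\fdr=\EE{\frac{|\Sbh\cap\nulls|}{1\vee|\Sbh|}}.
\]
For ordinary p-values, $\fdr\le\alpha$ under independence \citep{benjamini1995} and under positive regression dependence \citep{benjamini2001}.

\subsection{Background: bounds for compound p-values}

For compound p-values with arbitrary dependence, \citet{armstrong2022} proved that $\fdr\le\alpha(1+\frac12+\dots+\frac1m)$. Independence removes the logarithmic factor. Indeed, \citet[Theorem~1 and Proposition~2]{barber2026} proved that
\begin{equation}\label{eqn:BS}
\text{for independent compound p-values,}\qquad\fdr\le1.93\alpha,
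\end{equation}
and gave an example with $\fdr=\frac76\alpha$. They also extended~\eqref{eqn:BS} to the $(\epsilon,\delta)$-approximate compound p-values of \citet{ignatiadis2024}, which satisfy
\begin{equation}\label{eqn:approx}
\sum_{j\in\nulls}\PP{p_j\le t}\le m\big((1+\epsilon)t+\delta\big)\quad\text{for all }t\in[0,1].
\end{equation}

Their proof, which is the only one we know of, conditions on the non-nulls and studies the number $I$ of false discoveries. It bounds $\PP{I=i\mid I\le i}$ in two stages. The inequality of \citet{harris1960} removes the conditioning, and a theorem of \citet{hoeffding1956} compares the resulting Bernoulli sum with a Poisson variable. An optimization at each $i$ then gives a recursion involving Poisson tail probabilities. The solution of this recursion is shown to be increasing and bounded, and its limit is checked numerically to be at most $1.9227$.

\subsection{Contributions and outline}

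We keep two ideas from \citet{barber2026}: the description of BH given the non-nulls, and the induction over the values of $I$. Everything else is replaced by two elementary lemmas. The first bounds $\PP{I=i\mid I\le i}$ directly, by a leave-one-out calculation, so neither Harris's nor Hoeffding's theorem is needed. The second allows the induction to run with an explicit rational function of $i$, so there is no recursion to analyze and no limit to compute. The only outside result we use is Stirling's bound $i!\ge\sqrt{2\pi i}\,(i/e)^i$.

Section~\ref{sec:main} states the results, and Section~\ref{sec:discussion} discusses related work and open questions. Complete proofs are in Appendices~\ref{app:main} and~\ref{app:lemmas}.

\section{Main results}\label{sec:main}

Throughout, we write
\[
C=1+\frac{5}{2e}=1.9196\ldots.
\]

\subsection{Results under independence}

Our first result contains~\eqref{eqn:BS}. As in \citet{barber2026}, the non-nulls may depend on one another in any way.

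\begin{theorem}[FDR bound for independent compound p-values]\label{thm:main}
Suppose that $p_1,\dots,p_m$ satisfy~\eqref{eqn:compound}, and that the variables $(p_j)_{j\in\nulls}$ are independent of each other and of $(p_j)_{j\notin\nulls}$. For every $\alpha\in[0,1]$, the BH procedure at level $\alpha$ has
\[
\fdr\le C\alpha\le1.92\alpha.
\]
\end{theorem}

The extension to the approximate case \citep[Theorem~3]{barber2026} follows with the same constant.

\begin{theorem}[FDR bound for independent approximate compound p-values]\label{thm:approx}
In Theorem~\ref{thm:main}, replace~\eqref{eqn:compound} by~\eqref{eqn:approx}, where $\epsilon,\delta\ge0$, and let $\alpha>0$. Then, with the convention $0/0=0$,
\[
\EE{\frac{|\Sbh\cap\nulls|}{\frac{m\delta}{\alpha(1+\epsilon)}+|\Sbh|}}\le C\alpha(1+\epsilon).
\]
When $\delta=0$, the left-hand side is the FDR.
\end{theorem}

\subsection{A bound for step-up rules}

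Both theorems come from the following statement, which involves only the nulls.

\begin{proposition}[Bound for a step-up rule with fixed thresholds]\label{prop:stepup}
Let $X_1,\dots,X_n$ be independent nonnegative random variables, and fix $0\le\tau_1\le\dots\le\tau_n$. Define
\[
V_i=\#\{j\in[n]:X_j\le\tau_i\},\qquad I=\max\{i\in[n]:V_i\ge i\},
\]
with $I=0$ if there is no such $i$. If $t_1,\dots,t_n>0$ satisfy $\EE{V_i}\le t_i$ for each $i$, then
\[
\sum_{i=1}^n\frac{i}{t_i}\,\PP{I=i}\le C.
\]
\end{proposition}

The heart of the proof is the inequality
\[
\Big(\frac{i}{t_i}-1\Big)\,\PP{I=i}\le\PP{\textnormal{Pois}(t_i)=i-1}\cdot\PP{I\le i}.
\]
It says that $i/t_i$ can exceed $1$ substantially only at values of $i$ where the rule is unlikely to stop. It holds because forcing one $X_j$ below $\tau_i$ raises $V_i$ by at most one, and can only shrink the event $\{I\le i\}$.

\section{Discussion}\label{sec:discussion}

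We have derived the FDR bound of \citet{barber2026} from one leave-one-out inequality and one calculus estimate. We close by describing where the ideas come from and what remains open.

\subsection{Additional related work}

Setting one p-value to zero is a standard device in the analysis of BH; see \citet{benjamini2001} and \citet{ferreira2006}. For heterogeneous nulls, the leave-one-out bounds of \citet{dohler2018} give $\fdr\le\alpha/(1-\gamma)$, where $\gamma=\max_{j\in\nulls}\PP{p_j\le\alpha}$, as noted by \citet{barber2026}. This is better than Theorem~\ref{thm:main} for small $\gamma$, but gives no universal constant. More recently, \citet{ignatiadis2026} have applied~\eqref{eqn:BS} to randomization tests with learned scores, and \citet{zhu2026} have studied local error rates for compound p-values.

Our leave-one-out calculation is an instance of the Stein--Chen method \citep{chen1975,barbour1992}. After a shift and a rescaling, its test function solves the Poisson Stein equation with a constant right-hand side. It is also the reciprocal of Erlang's loss formula from queueing theory, and for $t_i<i$ the resulting bound on $\PP{I=i\mid I\le i}$ is Erlang's delay formula. The use of a bounded size-bias coupling to control a tail goes back to \citet{ghosh2011}; see also \citet{arratia2015}. What we add is that the calculation still works on the event $\{I\le i\}$, where the $X_j$ are no longer independent.

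\subsection{Extensions and open questions}

We chose the constant $C$ to keep the proof short, and its small improvement on $1.9227$ is incidental. The best constant in Theorem~\ref{thm:main} lies between $\frac76$ and $C$, and we do not know its value. Our proof treats the worst case at each value of $i$ separately, so a sharp bound will probably have to use the joint behavior of $V_1,\dots,V_n$.

\appendix

\section{Proofs of the main results}\label{app:main}

\subsection{Preliminaries: BH given the non-nulls}\label{app:prelim}

The following description of BH is due to \citet[Lemma~S1]{barber2026}, and we include a proof for completeness. Let $n=|\nulls|$. Let $N_0(k)$ and $N_1(k)$ count the null and the non-null indices $j$ with $p_j\le\alpha k/m$. For $0\le i\le n$, set
\[
k_i=\max\big\{k\in\{0,\dots,m\}:i+N_1(k)\ge k\big\}.
\]
The $k_i$ depend only on the non-nulls, are nondecreasing in $i$, and satisfy $k_i\ge i$. We claim that the number of false discoveries $F=N_0(\kh)$ satisfies
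\begin{equation}\label{eqn:reform}
F=\max\{i:N_0(k_i)\ge i\}\qquad\text{and}\qquad\kh=k_F.
\end{equation}
If $N_0(k_i)\ge i$, then $N_0(k_i)+N_1(k_i)\ge k_i$, so $k_i\le\kh$ and $i\le F$. Conversely, $F+N_1(\kh)\ge\kh$ gives $k_F\ge\kh$, and hence $N_0(k_F)\ge F$. The first observation, applied with $i=F$, now gives $k_F\le\kh$. This proves~\eqref{eqn:reform}.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:approx}}

If $\alpha=0$, only zeros are rejected, and~\eqref{eqn:compound} makes every null $p_j$ positive almost surely. So we may assume $\alpha>0$, and also $n\ge1$.

Condition on the non-nulls. This fixes the $k_i$ and leaves the law of the nulls unchanged. Apply Proposition~\ref{prop:stepup} to the null $p_j$, with
\[
\tau_i=\alpha k_i/m,\qquad t_i=\alpha k_i.
\]
Then $V_i=N_0(k_i)$, and $\EE{V_i}\le t_i$ by~\eqref{eqn:compound}. By~\eqref{eqn:reform}, the procedure makes $k_I$ discoveries, of which $I$ are false. The conditional FDR is therefore
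\[
\sum_{i=1}^n\frac{i}{k_i}\,\PP{I=i}=\alpha\sum_{i=1}^n\frac{i}{t_i}\,\PP{I=i}\le C\alpha.
\]
Averaging over the non-nulls proves Theorem~\ref{thm:main}. For Theorem~\ref{thm:approx}, take $t_i=\alpha(1+\epsilon)k_i+m\delta$ instead. On the event $\{I=i\}$ with $i\ge1$, the ratio in that theorem equals $\alpha(1+\epsilon)\,i/t_i$, and the same argument applies.\qed

\subsection{Proof of Proposition~\ref{prop:stepup}}

We use two lemmas, both proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Leave-one-out bound]\label{lem:loo}
In the setting of Proposition~\ref{prop:stepup}, $\PP{I=1}\le t_1\PP{I\le1}$. Moreover, for each $i\in[n]$,
\[
\Big(\frac{i}{t_i}-1\Big)\,\PP{I=i}\le\frac{t_i^{i-1}e^{-t_i}}{(i-1)!}\,\PP{I\le i}.
\]
\end{lemma}

Now let $B=C-1=\frac{5}{2e}$, and define
\[
b_i=B\left(1-\frac{12}{(i+2)(i+3)}\right),\qquad i\ge1.
\]
This sequence increases to $B$, starting from $b_1=0$ and $b_2=1/e$.

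\begin{lemma}[Calculus bound]\label{lem:calc}
For any integer $i\ge2$ and any $y>b_{i-1}$, the value $t=i/(1+y)$ satisfies
\[
\Big(1-\frac{b_{i-1}}{y}\Big)\frac{t^{i-1}e^{-t}}{(i-1)!}\le b_i-b_{i-1}.
\]
\end{lemma}

We show by induction that, for each $i\in[n]$,
\begin{equation}\label{eqn:induction}
\sum_{\ell=1}^i\frac{\ell}{t_\ell}\,\PP{I=\ell}\le(1+b_i)\,\PP{I\le i}.
\end{equation}
The case $i=1$ is the first claim of Lemma~\ref{lem:loo}. For $i\ge2$, put $y=i/t_i-1$. By the induction hypothesis, the left-hand side of~\eqref{eqn:induction} is at most
\[
(1+b_{i-1})\,\PP{I\le i-1}+(1+y)\,\PP{I=i}=(1+b_{i-1})\,\PP{I\le i}+(y-b_{i-1})\,\PP{I=i}.
\]
If $y\le b_{i-1}$, then~\eqref{eqn:induction} follows at once. Otherwise, the two lemmas give
\[
(y-b_{i-1})\,\PP{I=i}\le\Big(1-\frac{b_{i-1}}{y}\Big)\frac{t_i^{i-1}e^{-t_i}}{(i-1)!}\,\PP{I\le i}\le(b_i-b_{i-1})\,\PP{I\le i},
\]
and~\eqref{eqn:induction} follows again. Taking $i=n$ proves the proposition, since $1+b_n\le C$.\qed

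\section{Proofs of supporting lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:loo}}

Fix $i$, and write $t=t_i$, $V=V_i$ and
\[
G=\{I\le i\}=\{V_\ell<\ell\text{ for all }\ell>i\}.
\]
On $G$ we have $V\le i$: this is trivial if $i=n$, and otherwise $V\le V_{i+1}\le i$. Hence $\{I=i\}=G\cap\{V=i\}$.

Let $W_j=\#\{k\ne j:X_k\le\tau_i\}$, and let $G_j$ be the event that $G$ holds after $X_j$ is replaced by $0$. The pair $(W_j,\one_{G_j})$ is independent of $X_j$, and it has two properties.
\begin{itemize}
\item[(a)] If $X_j\le\tau_i$, then $W_j=V-1$ and $\one_{G_j}=\one_G$. This is because the replacement changes none of $V_i,\dots,V_n$.
\item[(b)] We have $G_j\subseteq G$, and $W_j\le\min\{V,i-1\}$ on $G_j$. This is because the replacement can only increase the counts, and on $G_j$ the new count $W_j+1$ at $\tau_i$ is at most $i$.
\end{itemize}

Define $f(v)=v!\,t^{-v}\sum_{\ell=0}^vt^\ell/\ell!$. Then $f(0)=1$, and for $v\ge1$,
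\begin{equation}\label{eqn:f}
f(v)-1=\frac vt\,f(v-1),\qquad f(v)-f(v-1)=\frac{(v-1)!}{t^v}\sum_{\ell=0}^{v-1}(v-\ell)\frac{t^\ell}{\ell!}.
\end{equation}
In particular, $f$ is positive and increasing. We now calculate
\begin{align*}
\EE{(f(V)-1)\one_G}
&=\frac1t\sum_{j=1}^n\EE{\one_{\{X_j\le\tau_i\}}f(W_j)\one_{G_j}}&&\text{by~\eqref{eqn:f} and (a)}\\
&=\frac1t\sum_{j=1}^n\PP{X_j\le\tau_i}\,\EE{f(W_j)\one_{G_j}}&&\text{by independence}\\
&\le\EE{f(\min\{V,i-1\})\one_G}&&\text{by (b) and }\EE{V}\le t\\
&=\EE{f(V)\one_G}-\big(f(i)-f(i-1)\big)\PP{I=i}.
\end{align*}
Cancelling $\EE{f(V)\one_G}$ leaves
\[
\big(f(i)-f(i-1)\big)\,\PP{I=i}\le\PP{I\le i}.
\]
The first claim follows because $f(1)-f(0)=1/t$. For the second, extend the sum in~\eqref{eqn:f} to all $\ell\ge0$. The added terms are nonpositive, so
\[
f(i)-f(i-1)\ge\frac{(i-1)!}{t^i}\,(i-t)\,e^t=\Big(\frac it-1\Big)\frac{(i-1)!}{t^{i-1}e^{-t}}.
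\]
This completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:calc}}

For $i=2$, the claim reads $te^{-t}\le1/e$, which is true. Let $i\ge3$, put $r=(i-2)/4$, and note that
\[
b_{i-1}=\frac{B(i-2)(i+5)}{(i+1)(i+2)},\qquad b_i-b_{i-1}=\frac{24B}{(i+1)(i+2)(i+3)}.
\]

Write $t^{i-1}e^{-t}=(t^{i/2}e^{-t})\cdot(t^2)^r$. The first factor is largest at $t=i/2$, and $t^2\le i^2/(4y)$ because $(1+y)^2\ge4y$. With Stirling's bound, this gives
\[
\frac{t^{i-1}e^{-t}}{(i-1)!}\le\frac{(i/2)^{i-1}e^{-i/2}}{(i-1)!}\,y^{-r}\le\sqrt{\frac{2}{\pi i}}\Big(\frac{\sqrt e}{2}\Big)^iy^{-r}.
\]
Next, $(1-b_{i-1}/y)\,y^{-r}$ is largest at $y=b_{i-1}\frac{r+1}{r}=B(1+\frac4{i+1})$. Since $\log(1+x)\ge\frac{2x}{2+x}$ for $x\ge0$, we obtain
\[
\Big(1-\frac{b_{i-1}}{y}\Big)y^{-r}\le\frac{4}{i+2}\,B^{-r}\Big(1+\frac4{i+1}\Big)^{-r}\le\frac{4}{i+2}\,B^{-r}e^{-\frac{i-2}{i+3}}.
\]
Combining the last two displays, it suffices to show that $g(i)\le6B$, where
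\[
g(s)=(s+1)(s+3)\sqrt{\frac{2}{\pi s}}\Big(\frac{\sqrt e}{2}\Big)^sB^{-\frac{s-2}{4}}e^{-\frac{s-2}{s+3}}.
\]
For real $s\ge3$,
\[
(\log g)'(s)=\frac{s-1}{2s(s+1)}+\frac{s-2}{(s+3)^2}-\frac{\log40-3}{4}\le\frac1{12}+\frac1{20}-0.17<0,
\]
where the bounds $\frac1{12}$ and $\frac1{20}$ are equivalent to $(s-2)(s-3)\ge0$ and $(s-7)^2\ge0$. Therefore
\[
g(i)\le g(3)=\sqrt{6/\pi}\;e^{4/3}B^{-1/4}<1.39\cdot3.8\cdot1.03<5.5<\frac{15}{e}=6B,
\]
as required.\qed

\end{document}
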